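\documentclass{article}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\y}{\mathscr{Y}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\End}{End}

\title{Delta Operators as Inverse Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bechtloff Weising's theorem that, for every symmetric function $F$, the operators $F[t^nY_1^{(n)}+\ldots+t^nY_n^{(n)}]$ converge in the sense of Ion-Wu to an operator $F[\Delta]$ on the space $\sP_{as}^{+}$ of almost symmetric functions. The proof includes the eigenvalues and the commutation properties of $F[\Delta]$. We show that once the scalars $t^{n+1},t^{n+2},\ldots$ are appended to the rescaled Cherednik operators, their symmetric functions commute exactly with setting the last variable to zero. Hence $F[\Delta]$ is an ordinary inverse limit, and the original operators differ from it by a polynomial in $t^n$ without constant term.
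\end{abstract}

\tableofcontents

\section{Introduction}

Macdonald's symmetric functions are eigenvectors of an operator assembled from $q$-difference operators in finitely many variables. The assembly is possible because the finite operators, after rescaling and a shift by a constant, are compatible with setting a variable to zero \cite[VI.4]{Mac}. On symmetric polynomials the same is true of all power sums of the Cherednik operators $Y_i^{(n)}$. The resulting $\Delta$-operators on the ring $\Lambda$ of symmetric functions are part of the elliptic Hall algebra action studied by Schiffmann-Vasserot \cite{SV}.

On non-symmetric polynomials the individual $Y_i^{(n)}$ are not compatible with $x_n\mapsto 0$. Ion-Wu \cite{IW22} dealt with this by introducing a notion of limit that allows $t$-adically small errors, and so obtained limit Cherednik operators $\y_i$ on the ring $\sP_{as}^{+}$ of almost symmetric functions. Bechtloff Weising \cite{BW24a} found a $\y$-weight basis $\widetilde{E}_{(\mu|\lambda)}$ of $\sP_{as}^{+}$ and conjectured that
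$$\Psi_F^{(n)}=F[t^nY_1^{(n)}+\ldots+t^nY_n^{(n)}]$$
has an Ion-Wu limit for every $F\in\Lambda$. The conjecture is proved in \cite[Theorem 3.10]{BW24b} (see also \cite[\S 2.7]{BWthesis}), where the limits $F[\Delta]$ are used to realize the polynomial representation of the algebra $\mathbb{B}_{q,t}^{\text{ext}}$. That proof, the only earlier one we know, finds an explicit formula for $\Psi_{e_r}^{(n)}$ on partially symmetric polynomials. It does so through expansions over parabolic cosets and braid computations, and then takes the limit of each factor in the formula.

In this paper we prove the same theorem in full (Theorem \ref{main}) without computing any such formula. The point is that Macdonald's shift by a constant works on \emph{all} polynomials: the operators
$$F\left[t^nY_1^{(n)}+\ldots+t^nY_n^{(n)}+t^{n+1}+t^{n+2}+\ldots\right]$$
are exactly compatible with $x_n\mapsto 0$. Indeed, each Cherednik operator behaves well when the \emph{first} variable is set to zero. The two specializations differ by the factor $T_1\cdots T_{n-1}$, which commutes with symmetric polynomials in the $Y_i^{(n)}$ (Lemmas \ref{first} and \ref{last}). The inverse limit commutes with the $T_i$ and therefore preserves almost symmetry (Proposition \ref{inverse}). Deleting the tail $t^{n+1}+t^{n+2}+\ldots$ then produces an error of just the kind that Ion-Wu limits ignore.

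The construction of $F[\Delta]$ and the proof of convergence use only the relations of the affine Hecke algebra. For the remaining assertions we also use the classical weights of the non-symmetric Macdonald polynomials, and the existence of the objects $\y_i$ and $\widetilde{E}_{(\mu|\lambda)}$ that appear in the statement. We use no result of \cite{BW24b}, and we use neither the weight basis theorem nor the case $F=p_1$ from \cite{BW24a}.

\subsection{Acknowledgements}

Several ingredients are borrowed. The shift by a constant is the device of \cite{Mac,SV} mentioned above. The identities \eqref{thetaY} are a mirror image of Knop's stability property for Cherednik operators \cite{Kn}, which underlies the negative stable limit in \cite{IW22}; they are the operator form of the well-known stability of non-symmetric Macdonald polynomials. Almost symmetric functions, and their stability under operators obtained as inverse limits, also go back to \cite{Kn}. The convergence $t^nY_i^{(n)}\to\y_i$ is due to Ion-Wu \cite[Theorem A]{IW25}, and we reprove the case $i=1$ in passing. Our computation of the eigenvalues follows that of \cite{BW24b}. What we add is the passage from the first variable to the last in Lemma \ref{last}, and the observation that this suffices for the theorem.

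\section{Definitions and Conventions}

We keep the conventions of \cite{BW24b}. All algebras and linear maps are over $\K:=\mathbb{Q}(q,t)$.

\begin{defn}
Let $\sP_n^{+}:=\K[x_1,\ldots,x_n]$, and let $s_i$ exchange $x_i$ and $x_{i+1}$. The \textbf{\textit{Demazure-Lusztig operators}} $T_1,\ldots,T_{n-1}$ and the operator $\pi_n$ act on $\sP_n^{+}$ by
$$T_if:=s_if+(1-t)x_i\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_nf:=f(x_2,\ldots,x_n,qx_1).$$
The \textbf{\textit{Cherednik operators}} are
$$Y_1^{(n)}:=\pi_nT_{n-1}^{-1}\cdots T_1^{-1},\qquad Y_{i+1}^{(n)}:=t^{-1}T_iY_i^{(n)}T_i\quad(1\leq i<n).$$
We abbreviate $y_i^{(n)}:=t^nY_i^{(n)}$.
\end{defn}

These operators preserve degree. They come from the standard representation of the double affine Hecke algebra of type $\GL_n$ \cite{Ch05}, so, with superscripts omitted, they satisfy
$$(T_i-1)(T_i+t)=0,\qquad Y_iY_j=Y_jY_i,\qquad T_iY_j=Y_jT_i\quad(j\neq i,i+1).$$
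We recall a standard consequence, due to Bernstein.

\begin{lem}\label{central}
Each $T_i$ commutes with every symmetric polynomial in $Y_1^{(n)},\ldots,Y_n^{(n)}$.
\end{lem}

\begin{proof}
From $T_iY_iT_i=tY_{i+1}$ and $tT_i^{-1}=T_i-(1-t)$ we get
$$T_iY_i-Y_{i+1}T_i=(t-1)Y_{i+1}=Y_iT_i-T_iY_{i+1},$$
so $T_i$ commutes with $Y_i+Y_{i+1}$. Also $T_iY_iY_{i+1}=tY_{i+1}T_i^{-1}Y_{i+1}=Y_{i+1}Y_iT_i$. A symmetric polynomial in the $Y_j$ is a polynomial in $Y_i+Y_{i+1}$, $Y_iY_{i+1}$, and the $Y_j$ with $j\neq i,i+1$.
\end{proof}

\subsection{Non-symmetric Macdonald Polynomials}

A \textbf{\textit{composition}} is a finite, possibly empty, list $\nu$ of non-negative integers. It is \textbf{\textit{reduced}} if it does not end in $0$. We write $\ell(\nu)$ for its length, $*$ for concatenation, and $\sort(\nu)$ for the partition formed by its nonzero entries. Parts of a partition beyond its length are read as $0$. Let $\Phi$ be the set of pairs $(\mu|\lambda)$ consisting of a reduced composition and a partition.

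For $\nu\in\mathbb{Z}_{\geq0}^n$ let $E_\nu\in\sP_n^{+}$ be the \textbf{\textit{non-symmetric Macdonald polynomial}} \cite{Ch95}; in our conventions it is the polynomial of \cite{HHL} with $q$ replaced by $q^{-1}$. We need only its classical weight:
$$Y_i^{(n)}E_\nu=q^{\nu_i}t^{1-\beta_\nu(i)}E_\nu,\qquad \beta_\nu(i):=\#\{j\leq i:\nu_j\leq\nu_i\}+\#\{j>i:\nu_j<\nu_i\}.$$
Here $n+1-\beta_\nu(i)$ is the position of the $i$-th entry when $\nu$ is put in decreasing order, with equal entries taken from right to left. Thus for $r\geq1$
\begin{equation}\label{weight}
\sum_{i=1}^n\big(y_i^{(n)}\big)^rE_\nu=\sum_{i=1}^n\big(q^{\sort(\nu)_i}t^i\big)^rE_\nu.
\end{equation}

\subsection{Stable Limits of Ion-Wu}

\begin{defn}\cite{IW22}
Let $\sP_\infty^{+}$ be the graded inverse limit of the rings $\sP_n^{+}$ along the maps $\Xi_n:\sP_{n+1}^{+}\to\sP_n^{+}$, $x_{n+1}\mapsto0$. The projection $\sP_\infty^{+}\to\sP_n^{+}$ is also called $\Xi_n$. For $k\geq0$ put
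$$\sP(k)^{+}:=\{f\in\sP_\infty^{+}: s_if=f\text{ for all }i>k\}=\K[x_1,\ldots,x_k]\otimes\Lambda[x_{k+1}+x_{k+2}+\ldots].$$
The ring of \textbf{\textit{almost symmetric functions}} is $\sP_{as}^{+}:=\bigcup_{k\geq0}\sP(k)^{+}$.
\end{defn}

The operator $T_i$ commutes with $\Xi_n$ for $n>i$. It therefore acts on $\sP_\infty^{+}$, and it preserves $\sP_{as}^{+}$. Since $(x_i-x_{i+1})(T_if-f)=(tx_i-x_{i+1})(s_if-f)$, we have
\begin{equation}\label{fixed}
\sP(k)^{+}=\{f\in\sP_\infty^{+}:T_if=f\text{ for all }i>k\}.
\end{equation}

\begin{defn}\cite{IW22}\label{convergence}
A sequence $f_n\in\sP_n^{+}$ \textbf{\textit{converges}} to $f\in\sP_{as}^{+}$ if there are finitely many $g_j\in\sP_{as}^{+}$, and sequences of scalars $a_{j,n}\in\K$ with $t$-adic limits $a_j\in\K$, such that
$$f_n=\sum_ja_{j,n}\,\Xi_n(g_j)\qquad\text{and}\qquad f=\sum_ja_jg_j.$$
A sequence of operators $A_n\in\End(\sP_n^{+})$ \textbf{\textit{converges}} to $A\in\End(\sP_{as}^{+})$ if $\lim_nA_n\Xi_n(f)=A(f)$ for all $f\in\sP_{as}^{+}$.
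\end{defn}

\begin{remark}
Ion-Wu allow one further summand $\Xi_n(h)$ with $h\in\sP_\infty^{+}$. If the limit is almost symmetric then so is $h$, and it can be counted among the $g_j$. So Definition \ref{convergence} agrees with theirs. Limits are unique, because the coefficient of each monomial in $f_n$ tends $t$-adically to its coefficient in $f$. They are linear, and they do not depend on finitely many terms of the sequence.
\end{remark}

\subsection{Limit Operators and Weight Vectors}

Let $\rho$ be the operator $\rho f:=f-f|_{x_1=0}$. It acts on each $\sP_n^{+}$ and on $\sP_{as}^{+}$, compatibly with the $\Xi_n$. The limits in the next two definitions exist by the papers cited, and we need nothing else about them.

\begin{defn}\cite{IW22}
The \textbf{\textit{limit Cherednik operators}} on $\sP_{as}^{+}$ are
$$\y_1:=\lim_n\rho\,y_1^{(n)},\qquad\y_{i+1}:=t^{-1}T_i\y_iT_i\quad(i\geq1).$$
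\end{defn}

\begin{defn}\cite{BW24a}\label{Etilde}
For $(\mu|\lambda)\in\Phi$ the \textbf{\textit{stable-limit non-symmetric Macdonald function}} is
$$\widetilde{E}_{(\mu|\lambda)}:=\lim_n\epsilon_{\ell(\mu)}^{(n)}E_{\mu*\lambda*0^{n-\ell(\mu)-\ell(\lambda)}}\in\sP_{as}^{+}.$$
Here $\epsilon_k^{(n)}$ is the Hecke symmetrizer $\sum_\sigma t^{-\ell(\sigma)}T_\sigma\big/\sum_\sigma t^{-\ell(\sigma)}$, where $\sigma$ runs over the permutations of $\{k+1,\ldots,n\}$ and $T_\sigma$ is the product of the $T_i$ along a reduced word for $\sigma$.
\end{defn}

\section{Constructing Delta Operators as Inverse Limits}

Recall that $\Lambda=\K[p_1,p_2,\ldots]$, so a plethystic substitution is an algebra homomorphism specified by its values on the power sums.

\begin{defn}
Let $F\mapsto\Psi_F^{(n)}$ and $F\mapsto D_F^{(n)}$ be the algebra homomorphisms $\Lambda\to\End(\sP_n^{+})$ with
$$\Psi_{p_r}^{(n)}:=\sum_{i=1}^n\big(y_i^{(n)}\big)^r,\qquad D_{p_r}^{(n)}:=\Psi_{p_r}^{(n)}+\frac{t^{r(n+1)}}{1-t^r}.$$
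In plethystic notation, $\Psi_F^{(n)}=F[y_1^{(n)}+\ldots+y_n^{(n)}]$ and $D_F^{(n)}=F[y_1^{(n)}+\ldots+y_n^{(n)}+t^{n+1}+t^{n+2}+\ldots]$. For a partition $\nu$ let $\kappa_\nu(q,t):=\sum_{i\geq1}q^{\nu_i}t^i\in\K$, so that $p_r[\kappa_\nu(q,t)]=\sum_{i\geq1}(q^{\nu_i}t^i)^r$.
\end{defn}

Both $\Psi_F^{(n)}$ and $D_F^{(n)}$ are symmetric polynomials in the Cherednik operators. They therefore commute with the $y_i^{(n)}$ and, by Lemma \ref{central}, with the $T_i$.

\subsection{Preliminaries}

Fix $n\geq2$. For $1\leq i\leq n$ let $\theta_i:\sP_n^{+}\to\sP_{n-1}^{+}$ insert a zero as the $i$-th argument:
$$\theta_if:=f(x_1,\ldots,x_{i-1},0,x_i,\ldots,x_{n-1}).$$
In particular $\theta_n=\Xi_{n-1}$. We first see what happens when the zero is in the first position.

\begin{lem}\label{first}
We have
\begin{equation}\label{thetaT}
\theta_1T_1\cdots T_{n-1}=\Xi_{n-1}
\end{equation}
and
\begin{equation}\label{thetaY}
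\theta_1y_1^{(n)}=t^n\theta_1,\qquad\theta_1y_{i+1}^{(n)}=y_i^{(n-1)}\theta_1\quad(1\leq i<n).
\end{equation}
\end{lem}

\begin{proof}
The polynomial $T_if-s_if$ is divisible by $x_i$, so $\theta_iT_i=\theta_is_i=\theta_{i+1}$. This gives \eqref{thetaT}. Next,
$$\theta_1\pi_n=\Xi_{n-1},\qquad\theta_2\pi_n=\pi_{n-1}\theta_1,\qquad\theta_1T_{i+1}=T_i\theta_1\quad(1\leq i\leq n-2).$$
Indeed, both sides of the first identity send $f$ to $f(x_1,\ldots,x_{n-1},0)$, both sides of the second send $f$ to $f(0,x_2,\ldots,x_{n-1},qx_1)$, and the third is a renaming of variables. Hence
\begin{align*}
\theta_1y_1^{(n)}&=t^n\,\Xi_{n-1}T_{n-1}^{-1}\cdots T_1^{-1}=t^n\theta_1,\\
\theta_1y_2^{(n)}&=t^{n-1}\theta_2\pi_nT_{n-1}^{-1}\cdots T_2^{-1}=t^{n-1}\pi_{n-1}T_{n-2}^{-1}\cdots T_1^{-1}\theta_1=y_1^{(n-1)}\theta_1.
\end{align*}
The other cases of \eqref{thetaY} follow by induction from $y_{i+1}=t^{-1}T_iy_iT_i$ and $\theta_1T_{i+1}=T_i\theta_1$.
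\end{proof}

For symmetric polynomials in the Cherednik operators, the zero can now be moved to the last position.

\begin{lem}\label{last}
For all $F\in\Lambda$ we have $\Xi_{n-1}D_F^{(n)}=D_F^{(n-1)}\Xi_{n-1}$.
\end{lem}

\begin{proof}
By \eqref{thetaY},
$$\theta_1D_{p_r}^{(n)}=\left(\Psi_{p_r}^{(n-1)}+t^{rn}+\frac{t^{r(n+1)}}{1-t^r}\right)\theta_1=D_{p_r}^{(n-1)}\theta_1.$$
The $p_r$ generate $\Lambda$, so $\theta_1D_F^{(n)}=D_F^{(n-1)}\theta_1$ for all $F$. Multiply on the right by $T_1\cdots T_{n-1}$, which commutes with $D_F^{(n)}$, and apply \eqref{thetaT}.
\end{proof}

\begin{example}
For $n=2$,
$$y_1^{(2)}x_2=t^2x_2-qt(1-t)x_1,\qquad y_2^{(2)}x_2=qtx_2+qt(1-t)x_1.$$
Neither operator preserves the kernel of $\Xi_1$. In their sum the terms in $x_1$ cancel, as Lemma \ref{last} requires.
\end{example}

\subsection{Proof of Convergence}

We can now define the $\Delta$-operators with no $t$-adic limit.

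\begin{prop}\label{inverse}
For each $F\in\Lambda$ there is a unique operator $F[\Delta]$ on $\sP_\infty^{+}$ such that
\begin{equation}\label{def}
\Xi_nF[\Delta]=D_F^{(n)}\Xi_n\qquad\text{for all }n\geq1.
\end{equation}
The map $F\mapsto F[\Delta]$ is an algebra homomorphism. Each $F[\Delta]$ commutes with the $T_i$ and preserves every $\sP(k)^{+}$, hence also $\sP_{as}^{+}$. Moreover, if $\lim_nf_n=f\in\sP_{as}^{+}$, then
\begin{equation}\label{continuity}
\lim_nD_F^{(n)}f_n=F[\Delta]f.
\end{equation}
\end{prop}

\begin{proof}
The $D_F^{(n)}$ preserve degree and are compatible by Lemma \ref{last}. So they define an operator $F[\Delta]$ on the graded inverse limit, characterized by \eqref{def}. The homomorphism property and commutation with the $T_i$ are inherited from the $D_F^{(n)}$. By \eqref{fixed}, an operator that commutes with the $T_i$ preserves each $\sP(k)^{+}$.

Finally, write $f_n=\sum_ja_{j,n}\Xi_n(g_j)$ as in Definition \ref{convergence}. Then $D_F^{(n)}f_n=\sum_ja_{j,n}\Xi_n(F[\Delta]g_j)$ with $F[\Delta]g_j\in\sP_{as}^{+}$. This converges to $\sum_ja_jF[\Delta]g_j=F[\Delta]f$.
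\end{proof}

The following is \cite[Theorem 3.10]{BW24b}.

\begin{thm}\label{main}
For every $F\in\Lambda$ the sequence $(\Psi_F^{(n)})_{n\geq1}$ converges to the operator $F[\Delta]$ on $\sP_{as}^{+}$. For all $(\mu|\lambda)\in\Phi$, $i\geq1$, and $G\in\Lambda$:
\begin{enumerate}[(i)]
\item $F[\Delta]\widetilde{E}_{(\mu|\lambda)}=F[\kappa_{\sort(\mu*\lambda)}(q,t)]\,\widetilde{E}_{(\mu|\lambda)}$,
\item $[F[\Delta],\y_i]=0$,
\item $[F[\Delta],T_i]=0$,
\item $[F[\Delta],G[\Delta]]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be an indeterminate. The substitution $p_r\mapsto p_r-u^r/(1-t^r)$ sends $F$ to a polynomial $\sum_{j=0}^du^jF_j$, where $F_j\in\Lambda$ and $F_0=F$. Since $\Psi_{p_r}^{(n)}=D_{p_r}^{(n)}-t^{r(n+1)}/(1-t^r)$, setting $u=t^{n+1}$ gives $\Psi_F^{(n)}=\sum_jt^{j(n+1)}D_{F_j}^{(n)}$. By \eqref{def}, for every $f\in\sP_{as}^{+}$ and $n\geq1$,
\begin{equation}\label{exact}
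\Psi_F^{(n)}\Xi_n(f)=\Xi_n(F[\Delta]f)+\sum_{j=1}^dt^{j(n+1)}\,\Xi_n(F_j[\Delta]f).
\end{equation}
The functions $F_j[\Delta]f$ are almost symmetric and do not depend on $n$, while $t^{j(n+1)}\to0$ for $j\geq1$. So \eqref{exact} has the form required by Definition \ref{convergence}, and $\lim_n\Psi_F^{(n)}=F[\Delta]$.

Properties (iii) and (iv) are contained in Proposition \ref{inverse}.

For (i), put $\nu=\sort(\mu*\lambda)$, and let $f_n$ be the sequence in Definition \ref{Etilde}. The operator $D_{p_r}^{(n)}$ commutes with $\epsilon_{\ell(\mu)}^{(n)}$, so \eqref{weight} gives
$$D_{p_r}^{(n)}f_n=\left(\sum_{i=1}^n(q^{\nu_i}t^i)^r+\frac{t^{r(n+1)}}{1-t^r}\right)f_n=p_r[\kappa_\nu(q,t)]f_n.$$
Hence $D_F^{(n)}f_n=F[\kappa_\nu(q,t)]f_n$, and (i) follows from \eqref{continuity}.

For (ii), note that $(1-\rho)g=g|_{x_1=0}$ is $\theta_1g$ with its variables renamed. The first identity in \eqref{thetaY} thus says that
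$$y_1^{(n)}=\rho\,y_1^{(n)}+t^n(1-\rho).$$
The last term converges to $0$, so $\lim_ny_1^{(n)}=\y_1$. For $f\in\sP_{as}^{+}$, \eqref{continuity} and \eqref{def} now give
$$F[\Delta]\y_1f=\lim_nD_F^{(n)}y_1^{(n)}\Xi_n(f)=\lim_ny_1^{(n)}D_F^{(n)}\Xi_n(f)=\lim_ny_1^{(n)}\Xi_n(F[\Delta]f)=\y_1F[\Delta]f.$$
The case $i>1$ follows from (iii) and $\y_{i+1}=t^{-1}T_i\y_iT_i$.
\end{proof}

\begin{example}
For the elementary symmetric function $e_r$, formula \eqref{exact} reads
$$\Psi_{e_r}^{(n)}\Xi_n=\sum_{j=0}^r\frac{(-1)^jt^{j(n+1)}}{(1-t)(1-t^2)\cdots(1-t^j)}\,\Xi_n\,e_{r-j}[\Delta].$$
Taking $r=1$ and applying both sides to the constant $1$ gives $t+\ldots+t^n=\frac{t}{1-t}-\frac{t^{n+1}}{1-t}$.
\end{example}

\begin{remark}
The proof gives somewhat more than the statement. The operators $F[\Delta]$ act on all of $\sP_\infty^{+}$, and \eqref{exact} is an exact expression for the error at every finite $n$. In the other direction, the route taken in \cite{BW24b} also produces an expansion of $e_r[\Delta]$ on $x_1\cdots x_k\sP(k)^{+}$ in terms of other limit operators \cite[Proposition 3.9]{BW24b}. That expansion is not part of the theorem, and we neither use nor rederive it.
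\end{remark}

\end{document}
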